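\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\DeclareMathOperator{\Var}{Var}

\title[Berry-Esseen bounds on percolation clusters]{Optimal Berry-Esseen bounds for the density fluctuations of a zero-range process on the percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that linear statistics of the equilibrium density field of a zero-range process on the supercritical percolation cluster, involving any finite number of times, approach their Gaussian limit at the optimal speed $n^{-\min\{d/2,2\}}$ in Kolmogorov distance. This holds for every $d\ge2$ under a summability condition satisfied by all monotone interaction rates. For an arbitrary Lipschitz rate one explicit term has to be added, and the resulting bound is optimal for $d\ge3$.
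\end{abstract}

\maketitle

\section{Introduction}

Place particles on the infinite cluster of supercritical bond percolation in $\bb Z^d$, and let them cross the open bonds at a rate determined by the occupation of the departure site. Start this zero-range process in equilibrium, and rescale space by $1/n$ and time by $n^2$. Gon\c calves and Jara \cite{GJ}, extending their work on elliptic environments \cite{GJ0}, proved that for $d\ge3$ the finite-dimensional distributions of the density fluctuation field converge to those of a generalized Ornstein-Uhlenbeck process. Their argument goes through compactness and a martingale problem, and gives no information on the error.

In this article we find the order of the error, in every dimension $d\ge2$. For the usual interaction rates, the Kolmogorov distance between a linear statistic of the field and its limit is of order $n^{-1}$ for $d=2$, $n^{-3/2}$ for $d=3$ and $n^{-2}$ for $d\ge4$. In fact we assume nothing beyond the hypotheses of \cite{GJ}; in particular we use neither attractiveness nor a spectral gap. In that generality the error contains one more term, which is computed from a single site and may decay more slowly than any power of $n$. We prove matching lower bounds. The only case where sharpness is left open is that of rates for which the extra term dominates in $d=2$.

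Some quantitative results are known in the absence of disorder. Gess and Konarovskyi \cite{GK} obtain the speed $n^{-\min\{d/2,1\}}$ for smooth functionals of the simple exclusion process at one time, also out of equilibrium. Gu, Mourrat and Nitzschner \cite{GMN} quantify the convergence of the two-point function of a non-gradient system. Ayala, Carinci and Redig \cite{ACR} quantify the Boltzmann-Gibbs principle for systems with duality. On the percolation cluster, our input is the work of Barlow \cite{Ba}, Dario \cite{Da} and Dario and Gu \cite{DG} on a single random walk.

The proof in \cite{GJ} makes two replacements: the test function is corrected, and the interaction rate is linearized by the Boltzmann-Gibbs principle. Estimated in $L^2$, each replacement costs $1/n$ or more, which is too much for our purpose. We approximate the characteristic function both forwards and backwards in time, in the spirit of the Aubin-Nitsche duality argument of numerical analysis, so that these errors appear squared. The main new tool is a Boltzmann-Gibbs principle in which the graph enters only through the diagonal of its Green function.

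Section \ref{s2} contains the definitions and the results. In Section \ref{s3} we deduce the upper bound from three estimates, which are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. The lower bounds are proved in Section \ref{s7}.

\section{Definitions and main results}\label{s2}

\subsection{The percolation cluster}

Let $d\ge2$ and let $\bP$ be the law of Bernoulli bond percolation $\omega$ on $\bb Z^d$ with parameter $p\in(p_c,1]$. We write $\mc C$ for the infinite cluster, $\theta=\bP(0\in\mc C)$, $\bP_0=\bP(\cdot\,|\,0\in\mc C)$, and $x\sim y$ if an open bond joins $x$ and $y$. The random walk on $\mc C$ has generator $\mc Lf(x)=\sum_{y\sim x}(f(y)-f(x))$, semigroup $P_t$ and kernel $p_t(x,y)$. Its Dirichlet form is $\mc E(f)=\sum_e|\nabla_ef|^2$, where $e$ runs over the open bonds of $\mc C$ and $\nabla_ef$ is the increment of $f$ along $e$. The walk rescales to a Brownian motion \cite{BB,MP}, whose generator we denote by $D\Delta$, $D>0$.

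\subsection{The zero-range process}

Let $g:\bb N_0\to[0,\infty)$ satisfy $g(0)=0$, $g(k)>0$ for $k\ge1$ and $\sup_k|g(k+1)-g(k)|<\infty$. The zero-range process $\xi_t$ on $\bb N_0^{\mc C}$ is generated by
\[
Lf(\xi)=\sum_{x\in\mc C}\sum_{y\sim x}g(\xi(x))\big[f(\xi-\delta_x+\delta_y)-f(\xi)\big].
\]
Fix $\varphi>0$ smaller than the radius of convergence of $\sum_k\varphi^k/g(k)!$, where $g(k)!=g(1)\cdots g(k)$. Let $\nu(k)$ be the probability proportional to $\varphi^k/g(k)!$. It has exponential tails; let $\rho$ be its mean and $\chi$ its variance. Put $\kappa=\varphi/\chi=\varphi'(\rho)$.

The product measure $\nu_\rho=\nu^{\otimes\mc C}$ is reversible. We write $E_\rho$ for its expectation and $\|\cdot\|_\rho$ for its $L^2$ norm. The semigroup $S_t$ of the process is self-adjoint in $L^2(\nu_\rho)$, and bounded local functions form a core for $L$ \cite{And,Se}. The process always starts from $\nu_\rho$, and $\bb E$ denotes its expectation for fixed $\omega$.

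The nonlinear part of the interaction rate is
\[
\mc V(k)=g(k)-\varphi-\kappa(k-\rho).
\]
It is orthogonal in $L^2(\nu)$ to $1$ and to $k$. Let $\mc A$ be the generator of the chain on $\bb N_0$ with birth rate $\varphi$ and death rate $g(k)$, which is reversible for $\nu$. Define
\[
\beta_n=n^{-2}E_\rho\big[\mc V\,(n^{-2}-\mc A)^{-1}\mc V\big].
\]

\begin{proposition}\label{beta}
\begin{itemize}
\item[i)] $\beta_n=O(n^{-2})$ if and only if
\begin{equation}\label{reg}
\sum_{k\ge0}\frac1{\nu(k)}\Big(\sum_{j>k}(j-\rho)\nu(j)\Big)^2<\infty.
\end{equation}
This holds if $\liminf_kg(k)>\varphi$, and thus whenever $g$ has a finite or infinite limit.
\item[ii)] For every $g$, $\beta_n\le C\exp\{-c\log n/\log\log n\}$. For some $g$ the reverse inequality, with other constants, holds for infinitely many $n$.
\end{itemize}
\end{proposition}

\subsection{The density fluctuations}

For $G\in\mc S(\bb R^d)$ let
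\[
\mc Y^n_t(G)=n^{-d/2}\sum_{x\in\mc C}G(x/n)\big(\xi_{tn^2}(x)-\rho\big).
\]
The stationary Ornstein-Uhlenbeck process $\mc Y$ is the centered Gaussian process for which $\mc Y_t(G)$ and $\mc Y_s(H)$ have covariance $\theta\chi\int G\,e^{|t-s|\kappa D\Delta}H$. Given $0\le t_1<\dots<t_m$ and nonzero $G_1,\dots,G_m\in\mc S(\bb R^d)$, put
\[
W_n=\sum_{j=1}^m\mc Y^n_{t_j}(G_j),\qquad W=\sum_{j=1}^m\mc Y_{t_j}(G_j),\qquad\sigma^2=\Var W>0.
\]
Let $d_K(W_n,W)$ be the uniform distance between the distribution function of $W_n$ given $\omega$ and that of $W$. Finally, let
\[
\alpha_n=n^{-\min\{d/2,2\}},\qquad
\epsilon_n=\begin{cases}\alpha_n+\beta_n,&d\ge3,\\ \alpha_n+\beta_n(\log n)^{24},&d=2.\end{cases}
\]

\begin{theorem}\label{t1}
Let $d\ge2$. For every $W$ as above and every $q<\infty$ there is $C$ such that, for all $n\ge2$,
\[
\bE\big[d_K(W_n,W)^q\big]^{1/q}\le C\epsilon_n.
\]
Under \eqref{reg} the right-hand side is $O(n^{-\min\{d/2,2\}})$. With or without \eqref{reg}, for almost every $\omega$ the finite-dimensional distributions of $\mc Y^n$ converge to those of $\mc Y$.
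\end{theorem}

\begin{theorem}\label{t2}
Let $p<1$ and $G\ne0$.
\begin{itemize}
\item[i)] For $d\ge2$ and $W=\mc Y_0(G)$, $\liminf_nn^{d/2}\,\bE\,d_K(W_n,W)>0$.
\item[ii)] Let $d\ge3$ and take any sequence of integers $n\to\infty$. Along this sequence,
\[
\limsup\epsilon_n^{-1}\,\bE\,d_K(W_n,W)>0
\]
for $W=\mc Y_0(G)$, or for $W=\mc Y_0(G)-\mc Y_t(G)$ with some fixed $t>0$.
\end{itemize}
\end{theorem}

\section{The characteristic function}\label{s3}

\subsection{Three estimates}

Throughout, $n$ is large, $\lambda=n^{-2}$, $R=(\lambda-\mc L)^{-1}$ and $\br z=1+|z|$. We put $\ell_n=\log n$ if $d=2$ and $\ell_n=1$ if $d\ge3$. The norms of $\ell^q$ and $L^q(\bP)$ are $|\cdot|_q$ and $\|\cdot\|_q$. Inside $\br\cdot$, a bond stands for one of its endpoints. The exponent $M$ is arbitrarily large.

We write $X=\mc O(a)$ if $\|X\|_q\le C_qa$ for every $q<\infty$. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, summed and integrated. A quantity which requires certain sites to lie in $\mc C$ is set to $0$ when they do not.

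The first estimate concerns only the random walk.

\begin{proposition}\label{rw}
Let $G,H\in\mc S(\bb R^d)$, $G^n=G(\cdot/n)$ and $t\ge0$.
\begin{itemize}
\item[i)] $R(x,x)=\mc O(\ell_n)$. For $0\le s\le tn^2$, $x\in\mc C$, and any bond $e$, open or not, with both endpoints in $\mc C$,
\begin{gather*}
\nabla_eP_sG^n=\mc O\big(n^{-1}\br{e/n}^{-M}\big),\qquad
\mc LP_sG^n(x)=\mc O\big(A_s\br{x/n}^{-M}\big),\\
A_s=\min\big\{n^{-1}\br s^{-1/2},\ \sqrt{\ell_n}\,n^{-1}\br s^{-1}+n^{-2}\big\}.
\end{gather*}
The constants are at most polynomial in $\br t$.
\item[ii)] $\displaystyle n^{-d}\sum_{x\in\mc C}G^n(x)P_{tn^2}H^n(x)=\theta\int G\,e^{tD\Delta}H+\mc O(\alpha_n)$. The left-hand side differs from its mean by $\mc O(n^{-d/2})$.
\end{itemize}
\end{proposition}

For real $F\in\ell^1(\mc C)$ and $a\in\ell^2(\mc C)$ define
\[
e_F(\xi)=\exp\Big\{i\sum_xF(x)(\xi(x)-\rho)\Big\},\qquad\Theta(a)=\sum_xa(x)\mc V(\xi(x)).
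\]
Let $|a|_R^2=\sum_xa(x)^2R(x,x)$ and $\|f\|_\pm^2=E_\rho[\bar f(\lambda-L)^{\pm1}f]$.

\begin{theorem}[Boltzmann-Gibbs principle]\label{bg}
There is $C=C(d,g,\varphi)$ such that, for every $\omega$,
\[
\|e_F\Theta(a)\|_-\le Cn\sqrt{\beta_n}\,(1+n|F|_\infty)\,|a|_R.
\]
\end{theorem}

These two estimates will take care of the frequencies below $u_*=\sqrt n(\log n)^5$. The third one covers the rest.

\begin{lemma}[High-frequency lemma]\label{hf}
Let $m\ge2$. Outside an event whose indicator is $\mc O(\epsilon_n)$, we have $|\bb Ee^{iuW_n}|\le Cn^{-d}$ for all $u_*\le u\le n^{d/2}$.
\end{lemma}

\subsection{A forward-backward expansion}

Let $m\ge2$, $0<u\le n$ and, by stationarity, $t_1=0$. Put $T_j=n^2t_j$, $T=T_m$, and let $f_j$ be the restriction of $n^{-d/2}G_j^n$ to $\mc C$. For $0\le s\le T$ define
\begin{align*}
F_s&=u\sum_{T_j\le s}P_{\kappa(s-T_j)}f_j,&c_s&=\exp\Big\{-\varphi\int_0^s\mc E(F_v)dv\Big\},\\
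F'_s&=u\sum_{T_j>s}P_{\kappa(T_j-s)}f_j,&c'_s&=\exp\Big\{-\varphi\int_s^T\mc E(F'_v)dv\Big\}.
\end{align*}
Notice that $|F_s|_2\le Cu$ and $|F_s|_\infty\le Cun^{-d/2}$. Every estimate below has a time-reversed version for the primed quantities.

We have $Le_F=e_F\sum_xg(\xi(x))\{i\mc LF(x)+B_x\}$, where
\[
B_x=\sum_{y\sim x}\big\{e^{i(F(y)-F(x))}-1-i(F(y)-F(x))\big\}.
\]
Therefore, for $s\notin\{T_j\}$,
\begin{equation}\label{res}
r_s:=(L-\partial_s)(c_se_{F_s})=c_se_{F_s}\big\{i\Theta(\mc LF_s)+Z_s\big\},
\end{equation}
with $Z_s=\sum_xg(\xi(x))B_x+\varphi\mc E(F_s)$. Since $\sum_xB_x=-\mc E(F)+O(|\nabla F|_4^4)$, independence and Proposition \ref{rw} give
\begin{equation}\label{Z}
\|Z_s\|_\rho\le C\big(|\nabla F_s|_4^2+|\nabla F_s|_4^4\big)=\mc O(u^2n^{-2-d/2}).
\end{equation}
Let $\bar A_s=\sum_{T_j\le s}A_{s-T_j}$, so that $\int_0^T\bar A_sds\le C$ and $\int_0^T\bar A_s^2ds\le C\ell_nn^{-2}$. By Theorem \ref{bg} and Proposition \ref{rw},
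\begin{equation}\label{rho}
\|r_s\|_-=c_s\,\mc O(\varrho_s),\qquad
\varrho_s=n\sqrt{\beta_n\ell_n}\,(1+un^{1-d/2})\,u\bar A_s+u^2n^{-1-d/2}.
\end{equation}
In particular,
\begin{equation}\label{rho2}
\int_0^T\varrho_s^2ds\le Cu^2\br u^2(\beta_n\ell_n^2+n^{-d}).
\end{equation}

Now let $r'_s=(L+\partial_s)(c'_se_{F'_s})$, and introduce the $L^2(\nu_\rho)$-contractions
\[
S_{s,s'}f(\xi)=\bb E\Big[f(\xi_{s'})\prod_{s<T_j\le s'}e_{uf_j}(\xi_{T_j})\,\Big|\,\xi_s=\xi\Big].
\]
The function $s\mapsto E_\rho[c_se_{F_s}S_{s,T}1]$ is continuous, equals $\bb Ee^{iuW_n}$ at $s=0$, and has derivative $-E_\rho[r_sS_{s,T}1]$. In the same way, $S_{s,T}1=c'_se_{F'_s}+\int_s^TS_{s,s'}r'_{s'}ds'$. Hence
\begin{gather*}
\bb Ee^{iuW_n}=c_TE_\rho[e_{F_T}]+\int_0^Tc'_sE_\rho[r_se_{F'_s}]ds+\mc B,\\
\mc B=\iint_{0<s<s'<T}E_\rho[r_sS_{s,s'}r'_{s'}]\,ds\,ds'.
\end{gather*}

The first two terms are integrals against a product measure. For the first, $E_\rho[e_F]=e^{-\chi|F|_2^2/2}+O(|F|_3^3)$. Since $\chi\kappa=\varphi$, the quantity $c_se^{-\chi|F_s|_2^2/2}$ is constant between the times $T_j$. Collecting its jumps, we see that at time $T$ it equals $e^{-u^2\sigma_n^2/2}$, where
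\[
\sigma_n^2=\chi\sum_{j,k}\big(f_j,P_{\kappa|T_j-T_k|}f_k\big)=\sigma^2+\mc O(\alpha_n)
\]
by Proposition \ref{rw}. For the second term, the orthogonality properties of $\mc V$ give $|\sum_k\nu(k)\mc V(k)e^{ibk}|\le Cb^2$. The integrand is thus bounded by
\[
c_sc'_s\big\{C|\mc LF_s|_2\,|F_s+F'_s|_4^2+\|Z_s\|_\rho\big\}.
\]
We conclude that
\begin{equation}\label{exp}
\bb Ee^{iuW_n}=e^{-u^2\sigma_n^2/2}+\mc B+\max_s(c_sc'_s)\ \mc O\big(u^2\br un^{-d/2}\big).
\end{equation}

The remainder $\mc B$ is bilinear in $(r,r')$. For arbitrary $r$ and $r'$ it satisfies
\begin{equation}\label{bil}
|\mc B|\le C\br{t_m}\Big(\int_0^T\|r_s\|_-^2ds\Big)^{1/2}\Big(\int_0^T\|r'_s\|_-^2ds\Big)^{1/2}.
\end{equation}
To see this, replace $\lambda$ by $\lambda'=\lambda/\br{t_m}$ in the norms, which multiplies $\|\cdot\|_-^2$ by at most $\br{t_m}$. The function $y_s=e^{-\lambda'(T-s)}\int_s^TS_{s,s'}r'_{s'}ds'$ vanishes at $T$. Its norm is continuous at each $T_j$, because $|e_{uf_j}|=1$. Between these times,
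\[
-\tfrac12\partial_s\|y_s\|_\rho^2+\|y_s\|_+^2\le\|r'_s\|_-\|y_s\|_+.
\]
Thus $\int\|y_s\|_+^2\le\int\|r'_s\|_-^2$, and \eqref{bil} follows from $\lambda'T\le1$.

In particular, \eqref{rho2}, \eqref{exp} and \eqref{bil} show that
\begin{equation}\label{fixed}
\bb Ee^{iW_n}=e^{-\sigma^2/2}+\mc O(\epsilon_n).
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

For $m=1$, the classical Berry-Esseen theorem and Proposition \ref{rw} ii) with $t=0$ give $d_K=\mc O(\alpha_n)$. Let $m\ge2$ and $\tau=\frac14\min_j(T_{j+1}-T_j)$. Consider the event on which $\sigma_n^2\ge\sigma^2/2$ and $|f_j|_2^2-|P_{\kappa\tau}f_j|_2^2\ge c$ for $j=1,m$. If $c$ is small, the indicator of its complement is $\mc O(\alpha_n)$, by Proposition \ref{rw} ii). We therefore work on this event. Since $\mc E(P_sf)$ decreases with $s$,
\[
\max\{c_s,c'_{T-s}\}\le\exp\{-cu^2(s\wedge\tau)/n^2\}.
\]
So $c_sc'_s\le e^{-cu^2}$ for all $s$. By \eqref{rho2} and \eqref{bil}, the part of $\mc B$ where $s>\tau$ or $s'<T-\tau$ is $\mc O(e^{-cu^2}u^2\br u^2\epsilon_n)$.

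In the remaining part, $S_{s,s'}$ is a contraction preceded and followed by $S_\tau$. The spectral theorem gives
\begin{equation}\label{smooth}
\|S_\tau r\|_\rho^2\le(\lambda+\tau^{-1})\|r\|_-^2.
\end{equation}
This part is therefore $\mc O(I(u)^2)$, where
\begin{align*}
I(u)&=\frac1n\int_0^\tau e^{-cu^2s/n^2}\varrho_sds\\
&\le C\sqrt{\beta_n\ell_n}\,(1+un^{1-d/2})\Big(\frac{u\sqrt{\ell_n}\log n}n+u\wedge\frac1u\Big)+Cn^{-d/2}(u^2\wedge1).
\end{align*}
Up to $Cn^{-d}\log n$, the integral $\int_0^{u_*}I(u)^2du/u$ is bounded by $C\beta_n$ if $d\ge3$, and by $C\beta_n(\log n)^4u_*^4/n^2$ if $d=2$. In both cases it is $O(\epsilon_n)$. Together with Lemma \ref{hf}, this shows that, off the exceptional events,
\[
\int_0^{n^{d/2}}\big|\bb Ee^{iuW_n}-e^{-u^2\sigma^2/2}\big|\frac{du}u=\mc O(\epsilon_n).
\]
By Esseen's inequality, $d_K(W_n,W)$ is at most a constant times the sum of this integral and $n^{-d/2}$. This proves the moment bound.

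For the almost sure statement take $u=1$. By \eqref{DG} below, $R(x,x)\le C\ell_n\mc M_x$, where $\mc M_x$ has stretched exponential tails. Thus $R(x,x)\le(\log n)^C+\mc O(n^{-2})$. Moreover, for every $\omega$,
\[
\int_0^T|\mc LF_s|_2^2ds\le C\sum_j\mc E(f_j)\le Cn^{-2}.
\]
Theorem \ref{bg} and \eqref{bil} now give $|\mc B|\le C\beta_n(\log n)^C+\mc O(n^{-1})$. By \eqref{exp}, Proposition \ref{beta} ii) and the Borel-Cantelli lemma, $\bb Ee^{iW_n}\to e^{-\sigma^2/2}$ almost surely. This holds simultaneously for a countable dense set of times and test functions. It extends to all of them, because $\bb E\,\mc Y^n_t(G)^2\le\chi n^{-d}\sum_{x\in\bb Z^d}G(x/n)^2$ and $\bb E(\mc Y^n_t(G)-\mc Y^n_s(G))^2\le C(G)|t-s|$. \qed

\section{The Boltzmann-Gibbs principle}\label{s4}

\subsection{A single site}

For functions on $\bb N_0$ let $\nabla f(k)=f(k+1)-f(k)$. Since $g(k)\nu(k)=\varphi\nu(k-1)$, the adjoint of $\nabla$ in $L^2(\nu)$ is
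\[
\nabla^*w(k)=\varphi^{-1}g(k)w(k-1)-w(k),
\]
and $-\mc A=\varphi\nabla^*\nabla$. This is the integration by parts of Stein's method for $\nu$. Put $\gamma=\nabla^*1=g/\varphi-1$.

Let $h=(\lambda-\mc A)^{-1}\mc V$. Then $E_\rho h=0$ and $\lambda\|h\|_\rho^2+\varphi\|\nabla h\|_\rho^2=n^2\beta_n$. Testing the equation for $h$ against $k-\rho$ gives $\varphi|E_\rho\nabla h|\le\lambda\sqrt\chi\|h\|_\rho\le\sqrt{\chi\beta_n}$. Define the centered functions
\[
w=\varphi(\nabla h-E_\rho\nabla h),\qquad v=\lambda h+\varphi(E_\rho\nabla h)\gamma.
\]
They satisfy
\begin{equation}\label{dec}
\mc V=\nabla^*w+v,\qquad n\|v\|_\rho+\|w\|_\rho+\|\nabla^*w\|_\rho\le Cn\sqrt{\beta_n}.
\end{equation}
For the last term we used that $n^2\beta_n$ is nondecreasing, and positive unless $\mc V=0$.

\subsection{Proof of Theorem \ref{bg}}

It suffices to bound $E_\rho[fe_F\Theta(a)]$ for $a$ of finite support and $f$ bounded and local, with $\|f\|_+=1$. Write $D_xf(\xi)=f(\xi+\delta_x)-f(\xi)$ and $z_x=e^{iF(x)}$. Write also $w_x=w(\xi(x))$, and likewise for other functions of one site. Removing the jumping particle by a change of variables, we find
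\begin{equation}\label{dir}
\|f\|_+^2=\lambda\|f\|_\rho^2+\varphi E_\rho\big[\mc E(x\mapsto D_xf)\big].
\end{equation}
In particular $\|f\|_\rho\le n$. Also, $|a|_2\le C|a|_R$, since $R(x,x)\ge1/(1+2d)$.

By independence, the contribution of $v$ is at most $n\|v\|_\rho|a|_2$. With $b_x=a(x)z_xw_x$, the contribution of $\nabla^*w$ is
\[
\sum_xa(x)E_\rho[w_xD_x(e_Ff)]=E_\rho\Big[fe_F\sum_xa(x)(z_x-1)w_x\Big]+E_\rho\Big[e_F\sum_xb_xD_xf\Big].
\]
The first term is at most $n|F|_\infty\|w\|_\rho|a|_2$. In the second we write, for each configuration, $b=-\mc LRb+Qb$ with $Q=\lambda R$. The $b_x$ are independent and centered, so
\[
E_\rho\,\mc E(Rb)\le E_\rho(b,Rb)=\|w\|_\rho^2|a|_R^2.
\]
By summation by parts and \eqref{dir}, the term $-\mc LRb$ contributes at most $C\|w\|_\rho|a|_R$.

We are left with $\sum_{x,y}Q(x,y)E_\rho[e_Fb_xD_yf]$. Integrating by parts at the site $y$, we rewrite it as $E_\rho[fe_F(\Sigma_1+\Sigma_2+\Sigma_3)]$, where
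\begin{gather*}
\Sigma_1=\sum_{x\ne y}Q(x,y)a(x)z_x\bar z_yw_x\gamma_y,\qquad
\Sigma_2=\sum_xQ(x,x)a(x)(\nabla^*w)_x,\\
\Sigma_3=\sum_xb_x\sum_yQ(x,y)(\bar z_y-1).
\end{gather*}
The matrix $Q$ is symmetric and stochastic, and $0\le Q\le1$ as an operator. Hence $\sum_yQ(x,y)^2\le Q(x,x)=\lambda R(x,x)$. The variables $w_x\gamma_y$ attached to distinct unordered pairs are orthogonal. It follows that
\[
\|\Sigma_1\|_\rho+\|\Sigma_2\|_\rho\le\frac Cn\big(\|w\|_\rho+\|\nabla^*w\|_\rho\big)|a|_R,\qquad
\|\Sigma_3\|_\rho\le|F|_\infty\|w\|_\rho|a|_2.
\]
We conclude by using $\|f\|_\rho\le n$ and \eqref{dec}. \qed

\subsection{Proof of Proposition \ref{beta}}

With the supremum over $f$ of finite support,
\begin{equation}\label{var}
n^2\beta_n=\sup_f\big\{2E_\rho[\mc Vf]-\lambda\|f\|_\rho^2-\varphi\|\nabla f\|_\rho^2\big\}.
\end{equation}
Any centered $U$ equals $\nabla^*w_U$, with $w_U(k)=\nu(k)^{-1}\sum_{j>k}U(j)\nu(j)$. So $n^2\beta_n$ increases to $\|w_{\mc V}\|_\rho^2/\varphi$. Since $w_{g-\varphi}=\varphi$, this limit is finite exactly when \eqref{reg} holds. If $\liminf g>\varphi$, then $\nu(k+1)\le(1-c)\nu(k)$ for large $k$, and $|w_{\mc V}(k)|\le C\br k$. If $g$ has a limit, this limit is the radius of convergence, which exceeds $\varphi$. This proves i).

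For ii), let $U$ be $\mc V\mathbf 1_{[0,K]}$, modified at $0$ so as to be centered. Then $\|\mc V-U\|_\rho\le Ce^{-cK}$. Since $g(k)\le Ck$, we have $\|w_U\|_\rho^2\le C\sum_{k<K}\nu(k)^{-1}\le(CK)^K$. Thus $\beta_n\le Ce^{-cK}+n^{-2}(CK)^K$, and we take $K=\lfloor\log n/\log\log n\rfloor$.

For the example, if $k\ge1$ is not a power of $2$, let $g(k)$ be its distance to the nearest power of $2$. Define $g(K)$ for $K=2^j$ by $g(K)!=1$. This rate is Lipschitz, its radius of convergence is $1$, and $-\log g(K)$ is of order $K\log K$. Take $n=\lfloor g(K)^{-1/2}\rfloor$ and $f=\mathbf 1_{[K,\infty)}$, which is admissible in \eqref{var} by approximation. For large $K$ we have $|E_\rho[\mc Vf]|\ge E_\rho f$ and $\varphi\|\nabla f\|_\rho^2=g(K)\nu(K)\le\lambda E_\rho f$. Optimizing over multiples of $f$ gives $\beta_n\ge\frac12E_\rho f\ge c\varphi^K$. \qed

\section{Proof of the high-frequency lemma}\label{s5}

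The idea is that a high frequency is damped in a time too short for distant regions to interact. Let $X_s=\sum_xf_1(x)(\xi_s(x)-\xi_0(x))$. Apply \eqref{fixed} to $X_\tau$ and use $1-\cos x\le x^2/2$. We obtain $\bb EX_\tau^2\ge c$ outside an event whose indicator is $\mc O(\epsilon_n)$. Fix $\omega$ outside this event, and put
\[
N=\log n,\qquad s=n^2N^2/u^2\le nN^{-8},\qquad l=\lceil\br sN^3\rceil.
\]
By the spectral theorem, $\bb EX_s^2$ is concave in $s$, so $\Var(uX_s)\ge cN^2$. By the Markov property and reversibility,
\[
|\bb Ee^{iuW_n}|^2\le\|S_{s/2}e_{uf_1}\|_\rho^2=\bb Ee^{iuX_s}.
\]

\subsection{Localization}

We have $uX_s=\sum_eu\nabla_ef_1\,J_e$, where $J_e$ is the net current through $e$ up to time $s$. The $L^4$ norm of $J_e$ is at most $C\br s$, and $|u\nabla_ef_1|\le\delta:=Cun^{-1-d/2}$. Partition $\bb Z^d$ into cubes $B$ of side $l$, and let $X_B$ be the part of the sum given by the bonds whose lower endpoint is in $B$. We discard the cubes which miss $[-n^2,n^2]^d$, since their total contribution is $O(n^{-M})$ in $L^2$.

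Realize the dynamics with a unit Poisson process on $(0,\infty)^2$ for each oriented bond $(x,y)$: a point $(t,v)$ moves a particle from $x$ to $y$ if $v\le g(\xi_{t-}(x))$. Let $B^*$ be the union of the $3^d$ cubes around $B$. Run the process restricted to $B^*\cap\mc C$ with the same initial occupations and Poisson points. It is stationary and reversible. Let $\tilde X_B$ be the analogue of $X_B$ for it.

For either process, the probability that a given site holds more than $K$ particles at some time before $s$ is at most $\sum_{j>K}\nu(j)+2d\varphi s\,\nu(K)$, by stationarity. So, outside an event of probability $e^{-cN^2}$, all occupations in the sets $B^*$ stay below $N^2$. In that case $X_B\ne\tilde X_B$ requires a path of $l-2$ bonds in $B^*$ carrying Poisson points with $v\le CN^2$ at increasing times. This has probability at most $Cl^d(CN^2s)^{l-2}/(l-2)!\le e^{-l}$.

Next, $\tilde X_B$ changes sign under time reversal, while its compensator does not. It is therefore half the difference of a forward and a backward martingale, as in \cite{LZ}. Their jumps are at most $\delta$. On the event above, their predictable quadratic variations are at most $C\delta^2l^dsN^2$. By Bernstein's inequality for martingales,
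\[
|\tilde X_B|\le b:=\delta N^2(l^d\br s)^{1/2}
\]
outside an event of probability $e^{-cN^2}$. If $s\ge1$, then $b^2\le CN^6(l/n)^d\le CN^{-4}$. If $s\le1$, then $b^2\le CN^{6+3d}n^{-2}$, because $u\le n^{d/2}$. So $b\to0$ uniformly.

Let $Y_B=\tilde X_B\mathbf 1\{|\tilde X_B|\le b\}$ and $Y=\sum_BY_B$. There are polynomially many cubes, so $uX_s-Y$ is $O(n^{-M})$ in $L^2$. In particular, $\Var Y\ge cN^2$. It remains to prove that $|\bb Ee^{iY}|\le e^{-c\Var Y}$.

\subsection{Conditional independence}

Attach to each cube its initial occupations and the Poisson processes of the bonds leaving its sites. These data are independent. Color the cubes by their position modulo $5$. By the Efron-Stein inequality there is a color such that
\[
\bb E\Var(Y|\mc F)\ge5^{-d}\Var Y,
\]
where $\mc F$ is generated by the data of the other colors. For $B$ of this color let $Y_B^*=\sum_{B'\subset B^*}Y_{B'}$. These variables depend on disjoint families of cubes and are bounded by $3^db$. Moreover $Y-\sum_BY^*_B$ is $\mc F$-measurable. Hence, for large $n$,
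\[
\big|\bb E[e^{iY}|\mc F]\big|=\prod_B\big|\bb E[e^{iY^*_B}|\mc F]\big|\le\prod_B\big(1-\tfrac14\Var(Y_B^*|\mc F)\big).
\]
The factors are independent, so $|\bb Ee^{iY}|\le\exp\{-\frac14\bb E\Var(Y|\mc F)\}$. \qed

\section{Proof of the random walk estimates}\label{s6}

\subsection{Known results}

We use three facts.

(a) There are random variables $\mc M_x\ge1$, with uniform stretched exponential tails, such that
\begin{equation}\label{DG}
p_t(x,y)+\sqrt t\,|\nabla_ep_t(\cdot,y)|\le\mc M_x\,t^{-d/2}e^{-c|x-y|^2/t}
\end{equation}
for $x,y\in\mc C$, open $e\ni x$ and $t\ge\max\{\mc M_x,|x-y|\}$. The bound on $p_t$ is due to Barlow \cite{Ba}; see \cite[Theorem 4]{DG}. The gradient bound is \cite[Theorem 3]{DG}, applied on the smallest admissible ball around $x$.

(b) There is a corrector $\eta:\mc C\to\bb R^d$ such that $x+\eta(x)$ is $\mc L$-harmonic, $\nabla\eta$ is an $L^2$ limit of gradients of stationary functions, and
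\[
2D|k|^2=\bE_0\sum_{y\sim0}\big(k\cdot(y+\eta(y)-\eta(0))\big)^2;
\]
see \cite{BB,MP}. By \cite[Theorem 1]{Da}, $\eta(x)-\eta(y)$ is $\mc O(1)$ if $d\ge3$, and $\mc O(\log^{1/2}(2+|x-y|))$ if $d=2$.

(c) Call a random set $\mc K$ \emph{localized at} $x$ if $\bP(y\in\mc K)\le C_M\br{y-x}^{-M}$ for all $y$ and $M$. Let $\pi(x)$ be the point of $\mc C$ nearest to $x$, with ties broken lexicographically. The cluster of $x$, when it is finite, is localized at $x$. So is a shortest open path from $\pi(x)$ to $\pi(x')$, for $|x-x'|\le1$. These are consequences of the exponential tail bounds for the radius of a finite cluster, for the distance to $\mc C$, and for the chemical distance \cite{Gr,AP}. For a localized set and $q'>q$, H\"older's inequality gives
\begin{equation}\label{loc}
\Big\|\sum_{y\in\mc K}|X_y|\Big\|_q\le C\sum_y\br{y-x}^{-M}\|X_y\|_{q'}.
\end{equation}

\subsection{Proof of Proposition \ref{rw}, part i)}

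Let $\Phi_t(z)=\br t^{-d/2}\br{z/\br t^{1/2}}^{-M}$. With $z$ the difference between the two arguments of the kernel, we claim that
\begin{equation}\label{hk}
p_t=\mc O(\Phi_t(z)),\quad\nabla p_t=\mc O(\br t^{-1/2}\Phi_t(z)),\quad|\nabla\nabla p_t|+|\partial_tp_t|=\mc O(\br t^{-1}\Phi_t(z)).
\end{equation}
Here $\nabla\nabla$ is one gradient in each variable, along any bonds with endpoints in $\mc C$.

For open bonds and $t\ge|z|$, the first two bounds follow from \eqref{DG} and the tail of $\mc M_x$. For $t<|z|$ they follow from the Carne-Varopoulos bound $p_t\le Ce^{-c|z|}$. For a closed bond, sum along a shortest open path and use \eqref{loc}. The last bound follows from
\begin{gather*}
\nabla_e\nabla_{e'}p_{2t}=\sum_y\nabla_ep_t(\cdot,y)\nabla_{e'}p_t(\cdot,y),\\
(\partial_tp)_{2t}(x,y)=-\sum_{e\text{ open}}\nabla_ep_t(\cdot,x)\nabla_ep_t(\cdot,y).
\end{gather*}

Integrate \eqref{hk} against $e^{-\lambda t}$, using $n^{-1}e^{-\lambda t/2}\le C\br t^{-1/2}$. We get $R(x,x)=\mc O(\ell_n)$ and, with $\mathsf K(z)=\br z^{1-d}\br{z/n}^{-M}$,
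\begin{equation}\label{green}
n^{-1}R+|\nabla R|=\mc O(\mathsf K(z)),\qquad n^{-1}|\nabla R|+|\nabla\nabla R|=\mc O(\br z^{-d}).
\end{equation}

Define $\Xi(x)=\lambda\sum_yR(x,y)y$. The field $\eta_\lambda(x)=\Xi(x)-x$ is stationary. Since $x+\eta$ is harmonic and grows at most polynomially, $\eta_\lambda=\eta-\lambda R\eta$. From (b), \eqref{green} and $|\mathsf K|_1\le Cn$ we obtain
\begin{equation}\label{cor}
\mc L\Xi=\lambda\eta_\lambda,\quad\eta_\lambda=\mc O(\sqrt{\ell_n}),\quad\nabla(\eta_\lambda-\eta)=\mc O(\sqrt{\ell_n}/n),\quad\nabla\Xi=\mc O(1).
\end{equation}

The kernels $\nabla_ep_s(\cdot,y)$ and $\partial_sp_s(x,y)$ have sum zero in $y$, and
\[
|G^n(y)-G^n(x)|\le Cn^{-1}|y-x|\br{x/n}^{-M}\br{(y-x)/n}^M.
\]
So \eqref{hk}, with a larger exponent, gives the gradient bound and the bound on $\mc LP_sG^n$ by the first term in $A_s$. For the second term let $\tilde G=G(\Xi/n)$. By Taylor's formula and \eqref{cor},
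\[
(G^n-\tilde G)(x)=\mc O\big(\sqrt{\ell_n}\,n^{-1}\br{x/n}^{-M}\big),\qquad\mc L\tilde G(x)=\mc O\big(n^{-2}\br{x/n}^{-M}\big).
\]
Now apply \eqref{hk} to $\mc LP_sG^n=\partial_sP_s(G^n-\tilde G)+P_s\mc L\tilde G$. \qed

\subsection{Proof of Proposition \ref{rw}, part ii): the fluctuations}

We resample one bond at a time, as is customary in stochastic homogenization \cite{GO,Da}. Superscripts $+$ and $-$ indicate that the bond $e$ has been set open or closed, and $\partial_eX=X^+-X^-$. Burkholder's inequality gives
\begin{equation}\label{ES}
\partial_eX=\mc O(b_e)\text{ uniformly in }e\quad\Longrightarrow\quad X-\bE X=\mc O(|b|_2).
\end{equation}
The conclusion is trivial for $p=1$. For $p<1$, all our $\mc O$-bounds also hold in the environments $\omega^\pm$.

If no endpoint of $e$ is in $\mc C^-$, opening $e$ has no effect. If both are, $\mc C^+=\mc C^-$. If exactly one is, we call $e$ a \emph{bridge}. In that case $\mc K=\mc C^+\setminus\mc C^-$ is localized at $e$, and any function $f$ on $\mc C^+$ satisfies
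\begin{equation}\label{bridge}
|\nabla_ef|=\Big|\sum_{y\in\mc K}\mc L^+f(y)\Big|.
\end{equation}

Let $T=tn^2$ and $X=\sum_{\mc C}G^nP_TH^n$. By Duhamel's formula,
\[
\partial_eX=\sum_{\mc C^+\setminus\mc C^-}G^nP_T^+H^n-\int_0^T\nabla_eP^-_{T-s}G^n\ \nabla_eP_s^+H^n\,ds,
\]
where $P^-_{T-s}G^n$ is extended by zero outside $\mc C^-$. If both endpoints of $e$ are in $\mc C^-$, the integrand is $\mc O(n^{-2}\br{e/n}^{-M})$. If $e$ is a bridge, the first factor is bounded, and the second is $\mc O(A_s\br{e/n}^{-M})$ by \eqref{bridge} and \eqref{loc}. Thus $\partial_eX=\mc O(\br{e/n}^{-M})$, and \eqref{ES} gives $X-\bE X=\mc O(n^{d/2})$.

\subsection{Proof of Proposition \ref{rw}, part ii): the mean}

For $\zeta\in\bb R^d$ let $k=\zeta/n$. With $\omega_y$ the environment seen from $y$, consider the nonnegative self-adjoint operator on $L^2(\bP_0)$
\[
\mc H_kv(\omega)=\sum_{y\sim0}\big(v(\omega)-e^{ik\cdot y}v(\omega_y)\big).
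\]
Put $\Psi(\zeta)=(1,e^{-T\mc H_k}1)=\bE_0\sum_yp_T(0,y)e^{ik\cdot y}$. By stationarity and Poisson summation,
\begin{equation}\label{mean}
n^{-d}\bE X=\frac\theta{(2\pi)^d}\int\overline{\hat G(\zeta)}\hat H(\zeta)\Psi(\zeta)d\zeta+O(n^{-M}).
\end{equation}

We compare $1$ with an approximate Bloch wave (cf.\ \cite{BG}), namely $\psi=e^{ik\cdot\eta_\lambda(0)}$. It satisfies $-\mc H_k\psi=(\Gamma(0)+i\lambda k\cdot\eta_\lambda(0))\psi$, where
\[
\Gamma(x)=\sum_{y\sim x}\big\{e^{ik\cdot(\Xi(y)-\Xi(x))}-1-ik\cdot(\Xi(y)-\Xi(x))\big\}.
\]
Odd functions of the increments have mean zero after summation over $y\sim0$. Also, the gradient of $x+\eta$ is orthogonal to $\nabla(\eta_\lambda-\eta)$. Therefore, by (b) and \eqref{cor},
\begin{equation}\label{mu}
\mu:=(\psi,\mc H_k\psi)=-\bE_0\Gamma(0)=D|k|^2+O(\br\zeta^4\ell_nn^{-4}),\qquad\mu\le C|k|^2.
\end{equation}
Let $\vartheta_n=1$ if $d\ge3$ and $\vartheta_n=n^{1/7}$ if $d=2$, so that $|\mathsf K|_{7/4}\le C\vartheta_n$. We claim that
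\begin{equation}\label{claim}
|(v,(\mc H_k-\mu)\psi)|\le C\br\zeta^3n^{-2}\vartheta_n\qquad\text{whenever }(v,(\lambda+\mc H_k)v)=1.
\end{equation}

The term $i\lambda k\cdot\eta_\lambda$ obeys this bound, since $v$ has norm at most $n$. What remains is $\theta^{-1}\bE[a(0)f(0)]$, where $a(x)=(\Gamma(x)+\mu)\mathbf 1_{x\in\mc C}$ is centered and $f(x)=(\bar v\psi)(\omega_{\pi(x)})$. Both fields are stationary on $\bb Z^d$.

For $x\in\mc C^-$, the resolvent identity gives $\partial_e\Xi(x)=-\nabla_eR^-(x,\cdot)\,\nabla_e\Xi^+$. The last factor is $\mc O(1)$, and for a bridge it is $\mc O(1/n)$, by \eqref{bridge} and \eqref{cor}. In both cases \eqref{green} shows that the gradient of $\partial_e\Xi$ at $x$ is $\mc O(\br{x-e}^{-d})$. Using localization when $x\in\mc K$ or $x\in e$, we conclude that
\[
\partial_ea(x)=\mc O(|k|^2\br{x-e}^{-d}).
\]
Let $b=(\lambda-\Delta_{\bb Z^d})^{-1}a$, with $\Delta_{\bb Z^d}$ the Laplacian of the full lattice, whose resolvent also satisfies \eqref{green}. By \eqref{ES} and Young's inequality,
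\[
n^{-1}|b|+|\nabla b|=\mc O\big(|k|^2\,|\mathsf K*\br\cdot^{-d}|_2\big)=\mc O(|k|^2\vartheta_n).
\]
On the other hand, for $0\in\mc C$ and $y\sim0$,
\[
|f(y)-f(0)|\le|e^{ik\cdot y}v(\omega_y)-v(\omega)|+|k|\,|\Xi(y)-\Xi(0)|\,|v(\omega)|.
\]
The $L^{7/4}$ norm of the right-hand side is at most $C\br\zeta$. By (c), both $n^{-1}f$ and the gradient of $f$ on the full lattice have $L^{3/2}$ norm at most $C\br\zeta$. Now \eqref{claim} follows from $\bE[af]=\lambda\bE[bf]+\bE[\nabla b\cdot\nabla f]$.

Let $\mathsf m$ be the spectral measure of $\psi$ for $\mc H_k$. It has mean $\mu$, and \eqref{claim} says that
\[
\int\frac{(x-\mu)^2}{\lambda+x}\,\mathsf m(dx)\le C\br\zeta^6n^{-4}\vartheta_n^2.
\]
Put $J=e^{-T\mc H_k}-e^{-T\mu}$. Taylor's formula at $\mu$ and the bound $\lambda+x\le C\br\zeta^2(\lambda+|x-\mu|)$ yield
\begin{align*}
|(\psi,J\psi)|+(J\psi,J\psi)&\le C\int\min\{T^2(x-\mu)^2,T|x-\mu|\}\,\mathsf m(dx)\\
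&\le C(t+t^2)\br\zeta^8n^{-2}\vartheta_n^2.
\end{align*}
Since $1-\psi=\mc O(|\zeta|\sqrt{\ell_n}/n)$, expanding $(1,J1)$ and using \eqref{mu} gives
\begin{equation}\label{psi}
\Psi(\zeta)-e^{-tD|\zeta|^2}=\big(1-\psi,J(1-\psi)\big)+O\big((\sqrt t+t^2)\br\zeta^8n^{-2}\vartheta_n^2\big).
\end{equation}
The right-hand side is $O(\br\zeta^8\alpha_n)$. Inserting this in \eqref{mean} ends the proof. \qed

\section{The lower bounds}\label{s7}

Fix a smooth probability density $\varpi$ supported in $[1,2]$. Its Fourier transform has bounded variation, so
\begin{equation}\label{test}
\Big|\int\varpi(u)\big(\bb Ee^{iuW_n}-e^{-u^2\sigma^2/2}\big)du\Big|\le C\,d_K(W_n,W).
\end{equation}
From now on $u\in[1,2]$, and $f$ is the restriction of $n^{-d/2}G^n$ to $\mc C$.

\subsection{Proof of Theorem \ref{t2}, part i)}

Here $\sigma_n^2=\chi|f|_2^2$ is bounded. The third cumulant gives an imaginary term, so $\operatorname{Re}\bb Ee^{iuW_n}=e^{-u^2\sigma_n^2/2}+O(n^{-d})$. By \eqref{test},
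\[
d_K(W_n,W)\ge c|\sigma_n^2-\sigma^2|-Cn^{-d}.
\]
The events $\{x\in\mc C\}$ are increasing and $0<\theta<1$. By the Harris inequality, the variance of $\sigma_n^2$ is at least $cn^{-d}$. Since $\sigma_n^2-\bE\sigma_n^2=\mc O(n^{-d/2})$, H\"older's inequality gives
\[
2\bE|\sigma_n^2-\sigma^2|\ge\bE|\sigma_n^2-\bE\sigma_n^2|\ge cn^{-d/2}.
\]
This proves part i). \qed

\subsection{Proof of Theorem \ref{t2}, part ii)}

Take $W=\mc Y_0(G)-\mc Y_t(G)$, and write $\mc B_t$ for the corresponding remainder in \eqref{exp}. Passing to a subsequence, we may assume that $\beta_n/\alpha_n$ is bounded or tends to infinity.

\smallskip
\emph{Case 1: $\beta_n/\alpha_n$ is bounded.} For $d\le4$ the claim follows from part i), so let $d\ge5$ and $t\le1$. Split $\mc B_t$ at $\tau=T/4$ as in the proof of Theorem \ref{t1}. With $C$ independent of $t$, \eqref{rho} gives
\[
\int_0^T\varrho_s^2ds\le Cn^{-2},\quad\int_\tau^T\varrho_s^2ds\le C(t+o(1))n^{-2},\quad\int_0^\tau\varrho_sds\le C(t+o(1)).
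\]
By \eqref{bil} and \eqref{smooth}, $\limsup n^2\bE|\mc B_t|\le C\sqrt t$, uniformly in $u$.

We turn to the variance $\sigma_n^2=2\chi(f,f-P_{\kappa T}f)$. The vectors $\eta_\lambda(0)=(\lambda+\mc H_0)^{-1}\sum_{y\sim0}y$ are bounded in $L^2(\bP_0)$. By the spectral theorem they converge to a limit $\eta_0$ with no spectral mass at $0$. Since $p<1$, the local drift $\sum_{y\sim0}\zeta\cdot y$ is not identically zero for $\zeta\ne0$, and neither is $\zeta\cdot\eta_0$.

We have $n(\psi-1)\to i\zeta\cdot\eta_0$ in $L^2$, and $\mc H_k\to\mc H_0$ in norm. Hence $e^{-\kappa T\mc H_k}(\zeta\cdot\eta_0)\to0$, because its norm is asymptotically at most that of $e^{-s\mc H_0}(\zeta\cdot\eta_0)$, for every $s$. Thus, at time $\kappa T$,
\[
n^2\big(1-\psi,J(1-\psi)\big)\to-e^{-\kappa tD|\zeta|^2}\,\bE_0(\zeta\cdot\eta_0)^2.
\]
By \eqref{mean} and \eqref{psi}, $\liminf n^2(\bE\sigma_n^2-\sigma^2)\ge c-C\sqrt t$, with $c>0$ independent of $t\le1$. Recall that $\sigma_n^2-\sigma^2=\mc O(n^{-2})$ and $n^{-d/2}=o(n^{-2})$. Taking expectations in \eqref{exp} and \eqref{test}, we get $\liminf n^2\bE\,d_K(W_n,W)>0$ for small $t$.

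\smallskip
\emph{Case 2: $\beta_n/\alpha_n\to\infty$.} Define $F_s=uP_{\kappa s}f$, and then $c_s$ and $r_s$, for all $s\ge0$. We have $r'_s=\bar r_{T-s}$, so $\mc B_t$ is a triple convolution in time. Its Laplace transform is
\begin{equation}\label{lap}
\int_0^\infty e^{-t}\mc B_t\,dt=\lambda\|\hat r\|_-^2,\qquad\hat r=\int_0^\infty e^{-\lambda s}r_sds.
\end{equation}
We bound this norm from below with a test function. With $h$ as in Section \ref{s4}, let
\begin{gather*}
\tilde h(k)=h(k)-(E_\rho\nabla h)(k-\rho),\qquad a=\int_0^\infty e^{-\lambda s}\mc LF_sds,\\
U=\sum_xa(x)\tilde h(\xi(x)).
\end{gather*}
Then $E_\rho[\tilde h\mc V]=n^2\beta_n$, $\|\tilde h\|_\rho\le Cn^2\sqrt{\beta_n}$ and $\nabla\tilde h=w/\varphi$. By \eqref{dir}, $\|U\|_+\le Cn\sqrt{\beta_n}\,|a|_2$.

Expanding the double sum over sites, we find, for $b\in\ell^2(\mc C)$,
\[
E_\rho[Ue_{F_s}\Theta(b)]=n^2\beta_ne^{-\chi|F_s|_2^2/2}(a,b)+O\big(n^{-d/2}\|\tilde h\|_\rho|a|_2|b|_2\big).
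\]
Indeed, the diagonal gives the main term up to this error, and a pair $x\ne y$ contributes at most $C\|\tilde h\|_\rho|a(x)F_s(x)|\,|b(y)|F_s(y)^2$. Now use \eqref{res}, \eqref{Z} and the identity $c_se^{-\chi|F_s|_2^2/2}=e^{-\chi u^2|f|_2^2/2}$. We obtain
\[
n^{-1}\|\hat r\|_-\ge\frac{|E_\rho[U\hat r]|}{n\|U\|_+}\ge c\sqrt{\beta_n}\,|a|_2-\mc O(n^{-d/2}).
\]
Moreover $-(f,a)\ge c(f,f-P_{\kappa n^2}f)$. By Proposition \ref{rw} ii), $|a|_2\ge c$ with probability tending to one. The expectation of \eqref{lap} is therefore at least $c\beta_n$, uniformly in $u$.

The constants in \eqref{rho}, \eqref{rho2} and \eqref{bil} are polynomial in $\br t$, so $\bE|\mc B_t|\le C\br t^C\beta_n$. By Fatou's lemma there is $t>0$ such that
\[
\limsup\beta_n^{-1}\operatorname{Re}\int\varpi(u)\,\bE\mc B_t\,du>0.
\]
For this $t$, \eqref{exp} gives $\bb Ee^{iuW_n}-e^{-u^2\sigma^2/2}=\mc B_t+\mc O(\alpha_n)$. Since $\alpha_n=o(\beta_n)$, the claim follows from \eqref{test}. \qed

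\end{document}
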